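# Nonlinear stability and universal formation of rogue waves in the defocusing nonlinear Schrödinger equation with external potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yan showed that a real time-dependent potential makes the Peregrine rogue wave (RW) an exact solution of the defocusing nonlinear Schrödinger (NLS) equation, and they found it numerically stable under weak noise. We prove that this RW, and the rational RWs of every order, are Lipschitz stable for all times under finite-energy perturbations of any size. We then show that the RW needs no prepared initial state. Let any finite-energy state without a stationary soliton evolve freely for long enough, and switch the potential on at time $-T$. The RW then forms with an error $O(T^{-3/2})$ that is independent of the state. This covers a dense set of data of arbitrary energy, and all data below the sharp energy threshold $4/3$. The main step is a large-data relaxation theorem for the potential-free equation in its full energy space.

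## 1. Introduction

Rogue waves (RWs) are short-lived peaks that rise out of an almost uniform background. They were first reported at sea and have since been produced in optical fibers [1]. Their standard model is the Peregrine solution [2] of the focusing NLS equation, the first of a hierarchy of rational solutions [3]. The modulational instability (MI) that creates these waves also makes them fragile, and the Peregrine solution is known to be nonlinearly unstable [4].

The defocusing NLS equation has no MI. Wang and Yan [5] considered it with a real potential,
$$
iu_t=-\tfrac12u_{xx}-V(x,t)u+|u|^2u, \tag{1}
$$
and observed that the Peregrine RW is an exact solution for a suitable $V$:
$$
u=\Big[1-\frac{4(1+2it)}{1+4x^2+4t^2}\Big]e^{it},\qquad V=2+\frac{4(t^2-x^2)+1}{(x^2+t^2+1/4)^2}. \tag{2}
$$
Their simulations, started at $t=-500$ with 2% noise, indicated that this RW is stable. Two questions remain. Is the RW stable for all times? Which initial states generate it? We know of no earlier rigorous answer to either.

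In this paper we prove stability, uniformly in time and without a smallness assumption, for RWs of every order (Theorem 1). We also prove that, after a waiting period, all finite-energy states without a stationary soliton generate the same RW (Theorem 3).

The second result depends on the long-time behavior of the potential-free equation, and the available results do not suffice for it. Soliton resolution is known for data in weighted spaces [6]. In the energy space, asymptotic stability is known for small perturbations of dark solitons [7, 8]. Recent work [9] gives much finer asymptotics for small localized perturbations and surveys the field. Our Theorem 2 needs neither weights nor smallness.

Its proof uses the argument of Breimesser–Pearson and Remling [10] that limit points are reflectionless. Kotani [11] applied that argument to the KdV flow for a special class of data; see also [12]. For the NLS flow the argument applies at first only to spectral parameters that are large compared with the amplitude of the solution. The new point is that its conclusion improves the amplitude bound, and the two bounds close exactly at the edge of the continuous spectrum.

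Section 2 treats stability. Section 3 concerns the equation without potential, and Section 4 deduces RW formation and its threshold. Section 5 contains conclusions and open points.

## 2. The defocusing NLS equation with external potentials and stable RWs

*2.1. The model and its RWs.*—Put $\psi=e^{-it}u$ and $W=V-2$. Then (1) becomes
$$
i\psi_t+\tfrac12\psi_{xx}+(1-|\psi|^2)\psi+W\psi=0. \tag{3}
$$
Write $R=(1+x^2+t^2)^{1/2}$, and let $\|\cdot\|$ be the $L^2$ norm in $x$. We call a smooth solution $p$ of (3), with $W$ smooth and real, an *RW* if for all derivatives in $(x,t)$
$$
|\partial^\alpha(p-1)|\le C_\alpha R^{-1-|\alpha|},\qquad |\partial^\alpha W|\le C_\alpha R^{-2-|\alpha|}. \tag{4}
$$
The function $U=W+1-|p|^2$ satisfies $Up=-ip_t-\frac12p_{xx}$. Hence $U$ and $|p|^2-1$ obey the same bounds as $W$.

This class contains the rational RWs of every order $N$. By [3, Theorem 1 and Secs. 3.3, 3.5], after the substitution $t\to-t/2$, these are solutions $p=G/F$ of the focusing equation
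$$
ip_t+\tfrac12p_{xx}+(|p|^2-1)p=0,
$$
where $F>0$ and $G$ are polynomials with the same top-degree part $c_N(x^2+t^2)^{N(N+1)/2}$. This gives the first bound in (4). The function $p$ solves (3) with $W=2(|p|^2-1)$, and the focusing equation gives the second bound. The case $N=1$ is (2). The fundamental RW of order $N$ has height $2N+1$ [13].

The energy space $\mathcal E$ consists of all $\psi\in H^1_{\rm loc}(\mathbb R)$ with
$$
E(\psi)=\tfrac12\int\big(|\psi_x|^2+(1-|\psi|^2)^2\big)dx<\infty .
$$
Since $\||\psi|-1\|_{H^1}^2\le2E$, we have $\|\psi\|_\infty\le1+CE^{1/2}$, and $|\psi|\to1$ at infinity.

The usual Cauchy theory (cf. [14]) applies to (3). Write $\psi=\varphi+g$, where $\varphi$ is a mollification of the datum. The equation for $g$ has a locally Lipschitz nonlinearity in each $H^j$, $j\ge1$. Moreover,
$$
\Big|\frac{dE}{dt}\Big|=\Big|\int W_x\,{\rm Im}(\bar\psi\psi_x)\,dx\Big|\le C(1+E),
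$$
and $\frac{d}{dt}\|g\|$ is bounded in terms of $E$ and $\varphi$. So each datum $\psi_0\in\mathcal E$ has a unique global solution in $\psi_0+C(\mathbb R;H^1)$. On bounded time intervals it is an $H^1$ limit of smooth solutions, which justifies the identities below.

*2.2. Stability for all times.*—We measure perturbations by the energy distance modulo a constant phase,
$$
d(\psi,p)=\big\||\psi|^2-|p|^2\big\|+\min_{|\omega|=1}\Big(\|(\psi-\omega p)_x\|+|\psi(0)-\omega p(0)|\Big).
$$

**Theorem 1.** *For each RW $p$ there is a constant $C$ such that every finite-energy solution $\psi$ of (3) satisfies, for all $t_0,t\in\mathbb R$,*
$$
d(\psi(t),p(t))+\sup_x\big||\psi(x,t)|-|p(x,t)|\big|\le C\,d(\psi(t_0),p(t_0)). \tag{5}
$$

*Proof.* Choose $R_0\ge1$ such that $\frac12\le|p|\le2$ whenever $|x|\ge R_0$ or $|t|\ge R_0$. We repeatedly use
$$
|f(x)|\le|f(0)|+|x|^{1/2}\|f_x\|. \tag{6}
$$

*Case 1. The intervals $t\le-R_0$ and $t\ge R_0$:* We factor out the reference solution, as Lassoued and Mironescu [15] did for static problems. Set
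$$
w=\psi/p,\qquad \rho=|p|^2,\qquad v={\rm Im}(p_x/p),\qquad D=\partial_t+v\partial_x .
$$
The potential drops out, and
$$
\rho_t+(\rho v)_x=0,\qquad 2i\rho\,Dw=-(\rho w_x)_x-2\rho^2(1-|w|^2)w. \tag{7}
$$
Consider the relative energy
$$
K=\tfrac12\int\rho\big(|w_x|^2+\rho(1-|w|^2)^2\big)dx .
$$
We have $\frac d{dt}\int\rho f=\int\rho\,Df$, $D\rho=-\rho v_x$ and $Dw_x=(Dw)_x-v_xw_x$. Therefore
$$
K'={\rm Re}\int\overline{Dw}\,\big[-(\rho w_x)_x-2\rho^2(1-|w|^2)w\big]dx-\int v_x\big(\rho|w_x|^2+\tfrac12\rho^2(1-|w|^2)^2\big)dx .
$$
The first term vanishes by (7), so $|K'|\le2\|v_x\|_\infty K\le C|t|^{-3}K$. Thus $K$ changes by at most a fixed factor on each of the two intervals.

Next we show that $K^{1/2}$ is comparable to $d$, uniformly for $|t|\ge R_0$. Note that $\rho(|w|^2-1)=|\psi|^2-|p|^2$ and $\int(1+|x|)|p_x|^2dx\le C$. For $f=\psi-\omega p$ we have $w_x=f_x/p-fp_x/p^2$, so (6) gives $K^{1/2}\le Cd$.

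Conversely, choose $\omega$ with $|w(0)-\omega|=||w(0)|-1|$. This number is at most $C\||w|-1\|_{H^1}\le CK^{1/2}$. Differentiating $f=p(w-\omega)$ and applying (6) to $w-\omega$ gives $d\le CK^{1/2}$.

*Case 2. The interval $|t|\le R_0$:* Here $p$ may vanish. Replace $p$ by $\omega p$, with $\omega$ optimal at the starting time. Put $f=\psi-p$ and $\eta=|\psi|^2-|p|^2$. Then $if_t+\frac12f_{xx}+Uf=\eta\psi$, which gives
$$
\partial_t|f|^2=-\partial_x{\rm Im}(\bar ff_x)+2\eta\,{\rm Im}(\bar fp). \tag{8}
$$
Using $\eta_t=2{\rm Re}(\bar\psi f_t+\bar fp_t)$, and then (8) and $p_t=\frac i2p_{xx}+iUp$, we obtain
$$
\begin{aligned}
\frac12\frac d{dt}\big(\|f_x\|^2+\|\eta\|^2\big)&=\int\big(U\,\partial_t|f|^2+2\eta\,{\rm Re}(\bar fp_t)\big)dx\\
&=\int\big(U_x\,{\rm Im}(\bar ff_x)-\eta\,{\rm Im}(\bar fp_{xx})\big)dx .
\end{aligned}\tag{9}
$$
The right sides of (8) and (9) are quadratic in $(f,\eta)$, with coefficients independent of $\psi$. Let
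$$
Z=\|f_x\|^2+\|\eta\|^2+\int(1+x^2)^{-3/2}|f|^2dx .
$$
Since $|U_x|+|p_{xx}|\le CR^{-3}$, we get $|Z'|\le CZ$. By (6) and the Sobolev inequality, $Z$ is comparable to $\|f_x\|^2+\|\eta\|^2+|f(0)|^2$. So $d$ changes by at most a fixed factor on this interval too.

The two cases give the bound on $d$ in (5). It remains to bound $||\psi|-|p||$ by $Cd$ at a fixed time. For $|x|\le R_0$ this follows from (6). On the half-lines $|x|\ge R_0$, the comparison in Case 1 bounds the $H^1$ norm of $|w|-1$ by $Cd$, and the Sobolev inequality applies. ∎

The defocusing equation therefore has stable RWs of arbitrarily large height. Since $t$ and $t_0$ can be exchanged in (5), a nonzero distance never tends to zero. Attraction to the RW can only be local in space.

## 3. The defocusing NLS equation without potential and its relaxation

In this section $W=0$, so $E$ is conserved. Let $\sigma_1,\sigma_3$ be the usual Pauli matrices. Equation (3) is the compatibility condition of the Zakharov–Shabat system [16]
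$$
\Psi_x=A\Psi,\qquad\Psi_t=(\lambda A+B)\Psi, \tag{10}
$$
$$
A=-i\lambda\sigma_3+Q,\qquad Q=\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix},\qquad B=\frac i2\begin{pmatrix}1-|\psi|^2&\psi_x\\-\bar\psi_x&|\psi|^2-1\end{pmatrix}.
$$
The first equation is $L_\psi\Psi=\lambda\Psi$ for the self-adjoint Dirac operator $L_\psi=i\sigma_3(\partial_x-Q)$. An eigenvalue $\mu\in(-1,1)$ corresponds to a dark soliton of velocity $-\mu$. There may be infinitely many of them.

**Theorem 2.** *Let $\psi$ solve (3) with $W=0$ and any datum $\psi(\cdot,0)=\psi_0\in\mathcal E$.*

*(a) $\displaystyle\limsup_{t\to\infty}\sup_{|x|\le t}|\psi(x,t)|\le1$.*

*(b) Let $|c|<1$, and assume that $-c$ is not an eigenvalue of $L_{\psi_0}$. If $t_k\to\infty$ and $x_k/t_k\to c$, then for every $\ell>0$*
$$
\min_{|\omega|=1}\ \sup_{|x|\le\ell}|\psi(x_k+x,t_k)-\omega|\to0 .
$$

The proof occupies the rest of this section.

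*3.1. The Weyl functions.*—Write $\lambda=s+i\varepsilon$. We first recall standard facts about Dirac operators [17, 18], for a fixed $\psi\in\mathcal E$.

For $\varepsilon>0$, the equation $\Psi_x=A\Psi$ has solutions $\Psi^\pm$, unique up to a factor, that are square integrable at $\pm\infty$. The Weyl functions
$$
m=\Psi^-_2/\Psi^-_1,\qquad n=\Psi^+_1/\Psi^+_2
$$
are analytic in $\lambda$ and have modulus less than one. They converge locally uniformly in $\lambda$ when the coefficients converge in $L^1_{\rm loc}$. They satisfy
$$
m_x=\bar\psi+2i\lambda m-\psi m^2,\qquad n_x=\psi-2i\lambda n-\bar\psi n^2. \tag{11}
$$
The integral forms of these equations give, as $y\to+\infty$,
$$
2y\,m(x,iy)\to\overline{\psi(x)},\qquad 2y\,n(x,iy)\to-\psi(x). \tag{12}
$$
The reflection $\psi(x)\mapsto\psi(-x)$ replaces $m(x,\lambda)$ by $-\overline{n(-x,-\bar\lambda)}$, and likewise with $m$ and $n$ exchanged.

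Near either infinity we can write $\psi=|\psi|e^{i\theta}$. Then $\tilde\Psi=e^{-i\theta\sigma_3/2}\Psi$ solves
$$
\tilde\Psi_x=(-i\lambda\sigma_3+\sigma_1+\Theta)\tilde\Psi,\qquad\Theta=(|\psi|-1)\sigma_1-\tfrac i2\theta_x\sigma_3\in L^2. \tag{13}
$$
This is a relatively compact perturbation of the system with $\psi=1$. So $L_\psi$ and its half-line restrictions have only discrete spectrum in the gap $(-1,1)$. Consequently $m$ and $n$ continue analytically across the gap and have modulus one there. The eigenvalues in the gap are the zeros of $1-mn$. They are simple, and their eigenfunctions decay exponentially.

We also use the conformal map
$$
z(\lambda)=i\big(\lambda-\sqrt{\lambda^2-1}\big)
$$
from the exterior of $[-1,1]$ in the Riemann sphere onto the unit disc. It satisfies $z^2-2i\lambda z=1$ and $2y\,z(iy)\to1$, and it is the function $m$ for $\psi=1$.

Finally, let $\chi$ be smooth and compactly supported in a real interval $I$. Put $\tilde\chi=(\chi(s)+i\varepsilon\chi'(s))\zeta(\varepsilon)$, where $\zeta$ is a smooth cutoff equal to $1$ near $0$ and to $0$ for $\varepsilon\ge1$. Stokes' formula gives
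$$
\int\chi F\,ds=2i\iint F\,\bar\partial\tilde\chi\,ds\,d\varepsilon,\qquad|\bar\partial\tilde\chi|\le C\varepsilon, \tag{14}
$$
for every bounded analytic $F$ on $I\times(0,1)$. In particular, bounded pointwise convergence of such functions implies weak-$*$ convergence of their boundary values.

**Lemma 1.** *Let $\psi\in\mathcal E$ and $x\in\mathbb R$. Then $|m(x,s)|<1$ and $|n(x,s)|<1$ for almost every real $s$ with $|s|>1$.*

This is a result of Deift–Killip type, and the proof adapts the local sum rule method [19].

*Proof.* By reflection it suffices to treat $m$. For real $\lambda$ the transfer matrices lie in $SU(1,1)$ and act on $m$ as automorphisms of the disc. So we may take $x=x_0$ so negative that (13) holds on $(-\infty,x_0]$. The Weyl function of (13) is $\tilde m=e^{i\theta}m$.

Fix a compact interval $I\subset\{|s|>1\}$ and let $\lambda\in I\times[0,1]$. For the moment, replace $\Theta$ by zero for $x<-\ell$. Set
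$$
\kappa=z-i\lambda,\qquad P=\begin{pmatrix}1&-z\\z&1\end{pmatrix},\qquad\Xi=P^{-1}\Theta P,\qquad r=\frac{\tilde m-z}{1+z\tilde m}.
$$
Then $P^{-1}(-i\lambda\sigma_3+\sigma_1)P=\kappa\sigma_3$, and ${\rm Re}\,\kappa=\varepsilon\frac{1+|z|^2}{1-|z|^2}\ge\varepsilon$. Thus $r=0$ for $x\le-\ell$, and
$$
r_x=-2\kappa r+\Xi_{21}+(\Xi_{22}-\Xi_{11})r-\Xi_{12}r^2. \tag{15}
$$
Since $|\tilde m|\le1$ and $|z|$ stays away from $1$, we have $|r|\le C$ and $|\Xi|\le C|\Theta|$. Young's inequality applied to (15) gives $\|r\|\le C\|\Theta\|/\varepsilon$. Hence the analytic function $H(\lambda)=\int_{-\ell}^{x_0}\Xi_{12}r\,dx$ satisfies
$$
|H|\le C\|\Theta\|^2/\varepsilon,
$$
with $C$ independent of $\ell$. For fixed $\ell$ it is continuous up to $I$.

On $I$, both $z$ and $\kappa$ are imaginary, and $P$ is a positive multiple of a matrix in $SU(1,1)$. So $\Xi_{21}=\bar\Xi_{12}$, and the diagonal of $\Xi$ is imaginary. Then (15) gives $(|r|^2)_x=2(1-|r|^2){\rm Re}(\Xi_{12}r)$, that is,
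$$
-\log(1-|r(x_0,s)|^2)=2\,{\rm Re}\,H(s).
$$
For $\chi\ge0$, (14) now yields
$$
-\int\chi(s)\log(1-|r(x_0,s)|^2)\,ds\le C_\chi\|\Theta\|^2 .
$$
As $\ell\to\infty$, the boundary values of $r(x_0,\cdot)$ converge weakly to those of the untruncated problem. The left side is convex and lower semicontinuous in $r$, so the bound persists. Hence $|r|<1$, and so $|m|<1$, almost everywhere. ∎

*3.2. The time evolution.*—For a finite-energy solution, (10) has a matrix solution $\Phi(x,t,\lambda)$ equal to the identity at $(0,0)$. It is continuous, locally $H^1$ in $(x,t)$, and entire in $\lambda$. It has determinant one, and it lies in $SU(1,1)$ for real $\lambda$.

For smooth $\psi$ this follows from compatibility. In general, approximate $\psi$ by smooth solutions. For $(t,\lambda)$ in a bounded set, (10) bounds $|\partial_x\log|\Phi||$ and $\int_0^1|\partial_t\log|\Phi||\,dx$ in terms of the energy. So the approximating matrices are locally bounded. Their $x$-derivatives are then locally bounded, and their $t$-derivatives are locally bounded in $L^\infty_tL^2_x$. They are therefore equicontinuous, and a subsequence converges to the required $\Phi$.

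For a vector solution $\Psi$ of (10), let $J=|\Psi_1|^2-|\Psi_2|^2$. The matrices $\sigma_3Q$ and $\sigma_3B$ are anti-Hermitian, so
$$
J_x=2\varepsilon|\Psi|^2,\qquad J_t=2\varepsilon\,\Psi^*(2s+i\sigma_3Q)\Psi. \tag{16}
$$
No derivative of $\psi$ appears here, and $J$ is $C^1$.

Let $\varepsilon>0$. By the first identity, a nonzero $\Psi$ is square integrable at $-\infty$ exactly when $J>0$ for all $x$. It is square integrable at $+\infty$ exactly when $J<0$ for all $x$. Since $|J_t|\le C_\lambda J_x$, we have
$$
J(x-C_\lambda|t|,0)\le J(x,t)\le J(x+C_\lambda|t|,0),
$$
so both properties persist in time. If $m_0,n_0$ are the Weyl functions at $(x,t)=(0,0)$, then at all times
$$
\Psi^-=\Phi\,(1,m_0)^T,\qquad\Psi^+=\Phi\,(n_0,1)^T. \tag{17}
$$

*3.3. The reflectionless limits.*—Define
$$
M=\limsup_{t\to\infty}\sup_{|x|\le t}|\psi(x,t)|<\infty,\qquad s_*=\max\Big\{1,\frac{M+1}2\Big\}.
$$
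Take any sequence with $t_k\to\infty$ and $|x_k|\le t_k$. By the energy bound, a subsequence of $\psi(x_k+\cdot,t_k)$ converges locally uniformly to some $\phi\in\mathcal E$. Along it, the Weyl functions $m_k,n_k$ at $(x_k,t_k)$ converge to the Weyl functions $m_\infty,n_\infty$ of $\phi$ at $x=0$.

**Lemma 2.** *For almost every real $s$ with $|s|>s_*$, we have $m_\infty(s)=\overline{n_\infty(s)}$.*

*Proof.* By reflection it suffices to treat $s>s_*$. Fix $\delta>0$, and choose $t_0>0$ such that $|\psi|\le M+\delta$ for $t\ge t_0$, $|x|\le t$. The segment from $(0,t_0)$ to $(x_k,t_k)$ lies in this region. For large $k$, its velocity $\beta_k=x_k/(t_k-t_0)$ satisfies $|\beta_k|\le1+\delta$.

Let $\lambda$ lie in the quadrant $\Omega=\{s>s_*+2\delta,\ \varepsilon>0\}$. Along the segment, (16) gives
$$
\frac{dJ}{dt}\ge2\varepsilon\,(2s+\beta_k-|\psi|)\,|\Psi|^2\ge4\varepsilon\delta J. \tag{18}
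$$
Let $S_k=\Phi(x_k,t_k)\Phi(0,t_0)^{-1}$ act on ratios $\Psi_2/\Psi_1$ as a Möbius map. Denote the Weyl functions at $(0,t_0)$ by $m^0,n^0$. By (17), $m_k=S_k\cdot m^0$.

Fix a constant $a$ with $|a|<1$, and put $g_k(\lambda)=S_k(\lambda)\cdot a$. By (18), $g_k$ is analytic and $|g_k|<1$ in $\Omega$. The solutions starting from $(1,a)^T$ and $(1,m^0)^T$ have constant Wronskian, and each satisfies $|\Psi_1|^2\ge J$. So (18) also gives
$$
|g_k-m_k|\le\frac{|a-m^0|\;e^{-4\varepsilon\delta(t_k-t_0)}}{\sqrt{(1-|a|^2)(1-|m^0|^2)}}\to0\quad\text{in }\Omega .
$$
By (14), the boundary values of $g_k$ converge weak-$*$ to $m_\infty$ on $s>s_*+2\delta$. Those of $\bar n_k$ converge weak-$*$ to $\bar n_\infty$.

For real $s$, the matrix $S_k\in SU(1,1)$ commutes with $(\Psi_1,\Psi_2)\mapsto(\bar\Psi_2,\bar\Psi_1)$. Hence (17) gives $\overline{n_k(s)}=S_k(s)\cdot\overline{n^0(s)}$. Also, $S_k(s)$ preserves the pseudohyperbolic distance $|a-b|/|1-\bar ab|$.

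Given $\gamma>0$, consider the set of $s>s_*+2\delta$ where $\overline{n^0(s)}$ is within pseudohyperbolic distance $\gamma$ of $a$. This set does not depend on $k$, and $|\bar n_k-g_k|\le2\gamma$ on it. Taking weak limits gives $|\bar n_\infty-m_\infty|\le2\gamma$ almost everywhere on it.

By Lemma 1, countably many such sets cover almost every $s>s_*+2\delta$. Now let $\gamma\to0$ and then $\delta\to0$. ∎

*Proof of Theorem 2(a).* We use the sharp bound for reflectionless Dirac potentials (see Remling and Zeng [20]), and include its short proof.

Define $F(\lambda)=m_\infty(\lambda)$ in the upper half-plane and $F(\lambda)=\overline{n_\infty(\bar\lambda)}$ in the lower one. By Lemma 2 and Morera's theorem, $F$ extends analytically to the exterior of $[-s_*,s_*]$, with $|F|\le1$. By (12), $F(\infty)=0$. The Schwarz lemma gives
$$
|F(\lambda)|\le|z(\lambda/s_*)|, \tag{19}
$$
and (12) then gives $|\phi(0)|\le s_*$.

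Choose the sequence so that $|\psi(x_k,t_k)|\to M$. We obtain $M\le\max\{1,(M+1)/2\}$, which forces $M\le1$. ∎

In particular $s_*=1$, so Lemma 2 holds on the whole continuous spectrum.

*3.4. The escape of the solitons.*—We now prove Theorem 2(b). Let $x_k/t_k\to c$. It suffices to show that every limit $\phi$ as above is a constant of modulus one.

Let $\mu\in(-1,1)$ be an eigenvalue of $L_{\psi_0}$, and set $\Gamma(x,t)=\log|\Psi^-(x,t,\mu)|$. Exponential decay gives $\Gamma(x,0)\le C-\gamma|x|$ for some $\gamma>0$. From (10),
$$
|\Gamma_x|\le|\psi|\le C,\qquad|\Gamma_t-\mu\Gamma_x|\le\tfrac12|\psi_x| .
$$
By the Cauchy–Schwarz inequality, the average
$$
\frac1\ell\int_0^\ell\Gamma\big(x+\mu(t-t')+y,\ t'\big)\,dy
$$
has $t'$-derivative at most $C\ell^{-1/2}$. At $t'=t$ it differs from $\Gamma(x,t)$ by at most $C\ell$. At $t'=0$ it differs from $\Gamma(x+\mu t,0)$ by at most $C\ell$. Taking $\ell=t^{2/3}$ gives
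$$
\Gamma(x,t)\le-\gamma|x+\mu t|+C(1+t^{2/3}).
$$
Since $c+\mu\ne0$, it follows that
$$
\Psi^-(x_k,t_k,\mu)\to0. \tag{20}
$$

By (17) and $\det\Phi=1$,
$$
h_k:=\frac{1+m_kn_k}{1-m_kn_k}=\frac{(\Psi_1^-\Psi_2^++\Psi_2^-\Psi_1^+)(x_k,t_k)}{1-m_0n_0}.
$$
Each $ih_k$ is a Herglotz function, that is, it maps the upper half-plane analytically into itself. On the gap it is real and meromorphic, with poles only at the eigenvalues of $L_{\psi_0}$. The zeros of $1-m_0n_0$ there are simple, because $i(1+m_0n_0)/(1-m_0n_0)$ is also Herglotz.

At an eigenvalue $\mu$ we have $\Psi^+=n_0\Psi^-$, so the residue of $h_k$ tends to zero by (20). The eigenvalues do not accumulate inside the gap, and the representing measures of $ih_k$ converge vaguely to that of
$$
ih_\infty=i\,\frac{1+m_\infty n_\infty}{1-m_\infty n_\infty}.
$$
The limit measure therefore vanishes on $(-1,1)$.

The last step is a Borg-type uniqueness argument (cf. [17]). The function $ih_\infty$ is real and strictly increasing on the gap. So for some $\mu_0\in[-1,1]$, its argument is $\pi$ on $(-1,\mu_0)$ and $0$ on $(\mu_0,1)$. For almost every $|s|>1$, Lemma 2 gives $m_\infty n_\infty=|m_\infty|^2$, so the argument is $\pi/2$. A Herglotz function is determined up to a positive factor by its boundary argument. Hence
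$$
h_\infty(\lambda)=C\,\frac{\lambda-\mu_0}{\sqrt{\lambda^2-1}},\qquad h_\infty(iy)=C\,\frac{y+i\mu_0}{\sqrt{1+y^2}} .
$$
On the other hand, (12) gives $h_\infty(iy)=1-|\phi(0)|^2/(2y^2)+o(y^{-2})$. Thus $C=1$, $\mu_0=0$ and $|\phi(0)|=1$.

This is the equality case of the Schwarz lemma (19), so $m_\infty=\overline{\phi(0)}\,z$. Replacing $x_k$ by $x_k+x$ shows that the Weyl function $m$ of $\phi$ equals $\overline{\phi(x)}\,z$, with $|\phi(x)|=1$, at every $x$. Now (11) gives
$$
z\,\bar\phi_x=\bar\phi\,(1+2i\lambda z-z^2)=0 .
$$
So $\phi$ is constant, and Theorem 2 is proved. ∎

## 4. RW formation from arbitrary initial states

*4.1. The formation theorem.*—Let $p$ be an RW with potential $W$. Fix $T\ge1$, and consider (3) with the potential equal to $0$ for $t<-T$ and to $W$ for $t\ge-T$. For a waiting time $\tau>0$, let $\psi^\tau$ be the solution with
$$
\psi^\tau(\cdot,-T-\tau)=\psi_0 .
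$$
Let $p^T$ be the solution that equals $1$ for $t\le-T$. It does not depend on $\psi_0$.

**Theorem 3.** *Let $\psi_0\in\mathcal E$, and assume that $0$ is not an eigenvalue of $L_{\psi_0}$. Then there are constants $\omega_\tau$ of modulus one such that*
$$
\omega_\tau\psi^\tau\to p^T\quad\text{locally uniformly on }\mathbb R\times[-T,\infty)\text{ as }\tau\to\infty .
$$
*Moreover, with $C$ depending only on the RW,*
$$
d(p^T(t),p(t))+\sup_x\big||p^T(x,t)|-|p(x,t)|\big|\le CT^{-3/2}\qquad(t\ge-T). \tag{21}
$$

For the potential (2), this gives $\lim_{\tau\to\infty}|\psi^\tau(0,0)|=3+O(T^{-3/2})$, however large the energy of $\psi_0$ is.

*Proof.* We have $|p_x|+||p|^2-1|\le CR^{-2}$. Choosing $\omega$ so that $\omega p(0,-T)\ge0$ gives $d(1,p(-T))\le CT^{-3/2}$. Then (21) follows from Theorem 1.

By Theorem 2(b) with $c=0$, we can choose $\omega_\tau$ so that $f=\omega_\tau\psi^\tau-p^T$ tends to zero locally uniformly at $t=-T$. Fix $T'>-T$. The energy is conserved during the waiting period, so $\|f\|_\infty+\|f_x\|$ is bounded on $[-T,T']$ uniformly in $\tau$.

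Identity (8) holds for any two solutions with the same real potential, and here $|\eta|\le C|f|$. Hence $Y_\ell=\int e^{-|x|/\ell}|f|^2dx$ satisfies
$$
Y_\ell'\le CY_\ell+C\ell^{-2},
$$
with $C$ independent of $\tau$ and $\ell$. By dominated convergence, $Y_\ell(-T)\to0$. Gronwall's inequality gives
$$
\limsup_{\tau\to\infty}\ \sup_{-T\le t\le T'}Y_\ell(t)\le C\ell^{-2}.
$$
Since $\ell$ is arbitrary, $f\to0$ in $L^2_{\rm loc}$, uniformly for $t\in[-T,T']$. The bound on $\|f_x\|$ makes the convergence locally uniform. ∎

*4.2. The sharp threshold.*—The spectral hypothesis excludes only exceptional data, and it cannot be dropped.

**Proposition 4.** *Let $\psi_0\in\mathcal E$.*

*(a) If $E(\psi_0)<4/3$, then $0$ is not an eigenvalue of $L_{\psi_0}$.*

*(b) Suppose that $0$ is an eigenvalue. Let $\chi$ be real, smooth and nonconstant, with $\chi'\ge0$ compactly supported. Then Theorem 3 applies to $e^{i\gamma\chi}\psi_0$ for all small real $\gamma\ne0$.*

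*(c) For the potential (2) and large $T$, the conclusion of Theorem 3 fails for a datum of energy exactly $4/3$.*

*Proof.* (a) An eigenfunction for $0$ satisfies $\Psi_x=Q\Psi$, and hence $\Psi_{xx}=(Q_x+|\psi_0|^2)\Psi$. Put $g=|\Psi|$ and $q=|1-|\psi_0|^2|+|\psi_0'|$. Pairing the second equation with $\Psi$ gives
$$
\|g_x\|^2-\int qg^2dx\le-\|g\|^2 .
$$
So $-\partial_x^2-q$ has an eigenvalue $e\le-1$. The sharp Lieb–Thirring inequality [21] states that $|e|^{3/2}\le\frac3{16}\int q^2dx$. Since $\int q^2dx\le4E(\psi_0)$, we get $E(\psi_0)\ge4/3$.

(b) The new Dirac operator is unitarily equivalent to $L_{\psi_0}-\gamma\chi'/2$. The eigenvalue $0$ is simple and isolated, and its normalized eigenfunction $\Psi$ vanishes nowhere. The eigenvalue therefore moves to $-\frac\gamma2\int\chi'|\Psi|^2dx+O(\gamma^2)$, which is nonzero.

(c) The black soliton $\psi_0=\tanh x$ has energy $4/3$. The potential (2) is even in $x$, so $\psi^\tau$ stays odd and $\psi^\tau(0,0)=0$. But $|p^T(0,0)|\ge3-CT^{-3/2}$ by (21). ∎

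## 5. Conclusions and discussions

We have proved the stability that Wang and Yan observed numerically. It holds for all times, for finite-energy perturbations of any size, and for RWs of every order. We have also shown that the potential alone selects the wave. After a long enough wait, all finite-energy states without a stationary soliton produce the same RW up to a constant phase. The energy of the black soliton is the exact threshold below which there are no exceptions.

Some questions are not settled here. Theorem 3 gives no rate in the waiting time, and its limits are ordered: first $\tau\to\infty$, then $T\to\infty$. We have not proved formation when the tail of the potential acts throughout the waiting period. Perturbations of infinite energy and the complex $\mathcal{PT}$-symmetric potentials of [5] also lie outside our results.
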